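\documentclass{amsart}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\As}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Specialization of Mordell-Weil groups]{A short proof of the specialization theorem for Mordell-Weil groups of elliptic surfaces}
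\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kloosterman proved that in a family of non-trivial elliptic surfaces over a finitely generated field of characteristic zero, the members outside a sparse set have the same geometric and arithmetic Mordell-Weil groups as the generic member. We give a short proof which uses neither Andr\'e's specialization theorem nor the $\ell$-adic Lie theory and mixed Hodge theory behind it.

The first step of the proof is linear algebra. Combined with the monodromy of a single loop, this step already yields Cowan's conjecture on the average rank, over every number field.
\end{abstract}
\maketitle

\section{Introduction}
Fix positive integers $m,n$. For polynomials $A,B$ with $4A^3+27B^2\neq0$ write $E_{A,B}$ for the elliptic curve $y^2=x^3+A(t)x+B(t)$. In \cite{Cowan} Cowan made the following prediction.

\begin{conjecture}[Cowan]\label{conCowan}
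Let $A,B\in\Z[t]$ run through the polynomials of degrees at most $m,n$ and Mahler measures less than $M^2,M^3$ respectively, subject to $4A^3+27B^2\neq 0$. Then the average of $\rank E_{A,B}(\Q(t))$ tends to zero as $M\to\infty$.
\end{conjecture}

The case $m,n\leq2$ is due to Battistoni, Bettin and Delaunay \cite{BBD}. Kloosterman \cite{Klo} obtained the general case from a theorem on arbitrary families $\cX\to\cC\to\cB$ of elliptic surfaces. To state it, let $\eta$ be the generic point of $\cB$, let $|\cB|$ be the set of closed points, and for $s\in\cB$ let $E_s$ be the generic fiber of $\cX_s\to\cC_s$. The remaining terms are explained in Section~\ref{secFam}.

\begin{theorem}[Kloosterman]\label{thmMain}
Consider a family $\cX\to\cC\to\cB$ of non-trivial elliptic surfaces with a section, defined over a finitely generated extension $K$ of $\Q$. For every $b\in|\cB|$ outside some sparse set, specialization gives isomorphisms
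\[ E_\eta(\overline{K(\eta)}(\cC_\eta))\stackrel{\sim}{\longrightarrow} E_b(\overline{K(b)}(\cC_b))
\quad\mbox{and}\quad
E_\eta(K(\eta)(\cC_\eta))\stackrel{\sim}{\longrightarrow} E_b(K(b)(\cC_b)).\]
\end{theorem}

Non-triviality is implicit in \cite[Theorem 1.2]{Klo}, where it enters through the Shioda-Tate formula. It cannot be dropped: for a constant family $E\times\Ps^1$ over a curve the first map is not injective.

The proof in \cite{Klo} starts from Andr\'e's theorem that the Picard number jumps only on a sparse set (\cite{And}, \cite[Theorem 8.3]{MauPoo}). It then compares trivial lattices by means of Tate's algorithm, and applies Hilbert irreducibility once more to pass to the arithmetic groups. Andr\'e's theorem in turn has two substantial inputs. One is Hilbert irreducibility for infinite extensions, as developed by Terasoma \cite{Ter} and Serre \cite[Section 10.6]{Ser}, which depends on the Frattini subgroup of a compact $\ell$-adic Lie group being open. The other is Deligne's theorem of the fixed part \cite[Section 4.1]{Del}, which depends on mixed Hodge theory.

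We keep the plan of Terasoma and Andr\'e, which is to pass from the Galois action to monodromy and then to deform divisor classes. However, each of the two inputs is replaced by an argument of a few lines.
\begin{enumerate}
\item The Galois group of $K(b)$ need not have the same image as the fundamental group of $\cB$. It suffices that the two images have the same \emph{linear span}. Since linear independence is an open condition, this is detected by one finite cover (Proposition~\ref{prpSpan}).
\item To deform a divisor class one only has to control its $(0,2)$-part. Over a curve this part is the conjugate of a single closed $2$-form, and so it vanishes everywhere or nowhere (Proposition~\ref{prpDeform}).
\end{enumerate}
We deform the integral class of one section at a time. Therefore no lattices have to be compared, and both isomorphisms come from the same cover.

Replacing a Galois image by its span is a device from Faltings' proof of \cite[Satz 5]{Fal}. The statement of Proposition~\ref{prpDeform} is a well-known consequence of Deligne's theorem. Our proof retains only the part of his argument that concerns $H^2(\cO)$, for which neither weights nor degeneration theorems are needed. What we do assume is textbook material: basic \'etale cohomology and theory of surfaces, resolution of singularities, the logarithmic de Rham theorem, and classical Hodge theory of projective manifolds.

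For Cowan's conjecture even less is required. Along the loop $(u^4A,u^6B)$, with $u$ running from $1$ to $-1$, the monodromy sends every section to its negative. This is a topological version of the use of quadratic twists in \cite{Klo}. Together with (1) it gives the following result, without (2) and without Theorem~\ref{thmMain}.

\begin{corollary}\label{corIntro}
Conjecture~\ref{conCowan} holds, and so does its analogue over any number field.
\end{corollary}

See Corollary~\ref{corAverage} for the precise statement. In contrast to \cite{Klo}, the trivial surfaces are included in the average over every number field.

The paper has two further sections. Section~\ref{secFam} contains the two propositions and the proof of Theorem~\ref{thmMain}. Section~\ref{secCow} deals with the average rank.

\section{Families of elliptic surfaces}\label{secFam}

Throughout, $K$ is a finitely generated extension of $\Q$, with a fixed embedding in $\C$, and $\cB$ is a smooth geometrically irreducible $K$-variety.

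\begin{definition}
An \emph{elliptic surface with a section} is a relatively minimal genus one fibration $\pi:X\to C$ of a smooth projective surface over a smooth projective curve, both geometrically irreducible, with a chosen zero section. It is \emph{non-trivial} if its generic fiber does not come from an elliptic curve over the ground field. A divisor on $X$ is \emph{vertical} if it is supported on fibers of $\pi$. We identify rational points of the generic fiber with sections of $\pi$, and sections with their images.

A \emph{family} of such surfaces is a morphism $\cX\to\cC$ of smooth projective $\cB$-schemes, with a section, all of whose fibers over $\cB$ are of this kind.
\end{definition}

\begin{notation}
Suppose that $\beta\in\cB(\C)$ lies over the point $s\in\cB$. We then take $\overline{K(s)}$ inside $\C$, and put $G_s=\Gal(\overline{K(s)}/K(s))$. The N\'eron-Severi group does not change under extension of algebraically closed fields, so
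\[ \NS(\cX_{\overline{s}})=\NS(\cX_\beta)\subset H^2(\cX_\beta,\Z).\]
The class of a divisor $D$ in this group is written $[D]$.
\end{notation}

\begin{definition}
A set $Z\subset|\cB|$ is \emph{sparse} if, for some dominant generically finite morphism from an irreducible $K$-variety to $\cB$, no point of $Z$ has exactly one closed point above it.

By a \emph{Galois cover} $\cB'\to\cB$ we mean a connected finite \'etale Galois cover. We call $b\in|\cB|$ \emph{inert} if there is exactly one point of $\cB'$ above $b$. Equivalently, $G_b$ maps onto $\Gal(\cB'/\cB)$.
\end{definition}

Thus, to prove that a property holds outside a sparse set, it suffices to prove it for the points that are inert in one Galois cover of one dense open subset of $\cB$.

We will use the Shioda-Tate isomorphism in the following elementary form.

\begin{lemma}\label{lemClass}
Let $\pi:X\to C$ be a non-trivial elliptic surface with a section over an algebraically closed subfield of $\C$. Every class in $\NS(X)$ of degree one on the fibers equals $[P]+[V]$, with $P$ a section and $V$ vertical. The section $P$ is unique.
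\end{lemma}
\begin{proof}
On the generic fiber a divisor of degree one is linearly equivalent to a unique rational point. This gives existence. It also gives uniqueness, provided that every divisor with class zero is linearly equivalent to a vertical one. This holds because $h^1(\cO_X)=g(C)$ for a non-trivial surface \cite[Lemma IV.1.1]{Mir}, so that the injection $\pi^*:\mathrm{Pic}^0(C)\to\mathrm{Pic}^0(X)$ is onto.
\end{proof}

\begin{proposition}\label{prpSpan}
Let $\cX\to\cB$ be a smooth projective family of surfaces. There is a Galois cover $\cB'\to\cB$ with the following property. If $b\in|\cB|$ is inert, $\beta\in\cB(\C)$ lies over $b$, and $L\subset\NS(\cX_\beta)$ is a $G_b$-stable subgroup, then $L\otimes\Q\subset H^2(\cX_\beta,\Q)$ is stable under the monodromy action of $\pi_1(\cB(\C),\beta)$.
\end{proposition}
\begin{proof}
Fix a prime $\ell$. By smooth and proper base change the \'etale fundamental group $\Pi$ of $\cB$ has a continuous representation $\rho$ on the group $H=H^2_{\mathrm{et}}(-,\Q_\ell(1))$ of a geometric fiber. Up to isomorphism it does not depend on the base point, and its pullback to $G_b$ is the usual Galois action. Let $R\subset\End(H)$ be the $\Q_\ell$-span of $\rho(\Pi)$, and choose a basis $\rho(g_1),\dots,\rho(g_r)$ of $R$. Linear independence is an open condition. Hence there is an open normal subgroup $N\subset\Pi$ such that $\rho(h_1),\dots,\rho(h_r)$ is a basis of $R$ whenever $h_i\in g_iN$ for all $i$. Let $\cB'$ be the cover with group $\Pi/N$.

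If $b$ is inert then the $h_i$ can be taken in the image of $G_b$. The cycle class map is Galois equivariant, so they preserve $L\otimes\Q_\ell\subset H$. Therefore $R$ and $\Pi$ preserve this subspace. Under the comparison isomorphism $H\cong H^2(\cX_\beta,\Q)\otimes\Q_\ell$ the monodromy acts through $\Pi$. It therefore preserves $(L\otimes\Q_\ell)\cap H^2(\cX_\beta,\Q)=L\otimes\Q$.
\end{proof}

For the next proof recall the logarithmic de Rham theorem, which is a local computation on polydiscs \cite[Corollary 8.19]{Voi}: if $D$ is a normal crossing divisor on a complex manifold $\oY$, then restriction of forms gives an isomorphism
\[ \mathbf{H}^2(\oY,\Omega^\bullet_{\oY}(\log D))\cong H^2(\oY\setminus D,\C).\]

\begin{proposition}\label{prpDeform}
Let $f:Y\to T$ be a smooth projective family of surfaces over a smooth connected complex algebraic curve, and let $\alpha$ be a global section of $R^2f_*\Z$. Let $t_0,t_1\in T$. If $\alpha_{t_0}$ is the class of a divisor, then so is $\alpha_{t_1}$.
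\end{proposition}
\begin{proof}
After removing a third point, $T$ is affine and has the homotopy type of a graph. Local systems on $T$ then have no cohomology in degrees at least two, so by the Leray spectral sequence $\alpha$ comes from a class $a\in H^2(Y,\C)$. Choose a smooth projective compactification $\oY$ of $Y$ whose boundary $D$ is a normal crossing divisor. Each $Y_t$ is a closed submanifold of $\oY$ disjoint from $D$. Projecting de Rham complexes to their terms of degree zero gives a commutative diagram
\[\begin{array}{ccccc}
H^2(Y,\C)&=&\mathbf{H}^2(\oY,\Omega^\bullet_{\oY}(\log D))&\longrightarrow&H^2(\oY,\cO_{\oY})\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
H^2(Y_t,\C)&=&\mathbf{H}^2(Y_t,\Omega^\bullet_{Y_t})&\longrightarrow&H^2(Y_t,\cO_{Y_t}).
\end{array}\]
By Hodge symmetry on $\oY$, the image of $a$ in $H^2(\oY,\cO_{\oY})$ is represented by the conjugate $\overline{\theta}$ of a closed holomorphic $2$-form $\theta$. The diagram shows that the $(0,2)$-part of $\alpha_t$ is the class of $\overline{\theta}|_{Y_t}$ in $H^2(Y_t,\C)$. Since $\overline{\theta}$ is closed, this class is locally constant in $t$. It vanishes at $t_0$, hence at $t_1$. The Lefschetz theorem on $(1,1)$-classes now applies to $\alpha_{t_1}$.
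\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We may assume that $\dim\cB>0$. Abbreviate $E_s(\overline{K(s)}(\cC_s))$ to $\Lambda_s$. The group $\Lambda_\eta$ is finitely generated, and its addition comes from a group law on the smooth locus of $\cX_\eta\to\cC_\eta$ \cite[Theorems III.6.1 and IV.6.1]{Sil}. Let $V_1,\dots,V_r$ consist of one smooth fiber of $\cX_{\overline{\eta}}\to\cC_{\overline{\eta}}$ and the components of the singular fibers. Their classes generate the group of vertical classes.

Spread out the group law, a finite set of generators of $\Lambda_\eta$, and the $V_i$. After replacing $\cB$ by a dense affine open subset we obtain a Galois cover $\cB'\to\cB$ such that
\begin{enumerate}
\item every element of $\Lambda_\eta$ extends to a section of $\cX_{\cB'}\to\cC_{\cB'}$;
\item every $V_i$ extends to a relative divisor over $\cB'$ which is vertical on each member of the family.
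\end{enumerate}
Enlarge $\cB'$ so that it dominates the cover of Proposition~\ref{prpSpan}, and let $G$ be its group. We will show that the theorem holds at every inert point $b$.

Let $\beta\in\cB'(\C)$ be any point over $b$. The corresponding specialization map $\Lambda_\eta\to\Lambda_b$ is $P\mapsto P_\beta$. Since $K$ is countable, the connected component of $\cB'(\C)$ containing $\beta$ also contains a point $\tau$ over $\eta$. Two points of an irreducible affine variety lie on an irreducible curve. By normalizing such a curve we find a smooth connected curve $T\to\cB'_\C$ with points $t_0\mapsto\beta$ and $t_1\mapsto\tau$. Let $f:Y\to T$ be the pullback of $\cX$. The classes of the elements of $\Lambda_\eta$ and of the $V_i$ are global sections of the local system $R^2f_*\Z$. Note that two global sections which agree at one point agree everywhere.

\emph{Injectivity.} If $P_\beta=P'_\beta$ then $[P_\tau]=[P'_\tau]$, and $P=P'$ by Lemma~\ref{lemClass}.

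\emph{Surjectivity.} Let $Q\in\Lambda_b$. By Proposition~\ref{prpSpan} the monodromy preserves $\NS(\cX_\beta)\otimes\Q$. It also preserves the intersection form and an ample class. By the Hodge index theorem only finitely many classes in $H^2(\cX_\beta,\Z)$ map into $\NS(\cX_\beta)\otimes\Q$ and have the same degree and self-intersection as $[Q]$. Hence $[Q]$ has a finite orbit. After replacing $T$ by a connected finite unramified cover, and lifting $t_0$ and $t_1$, we have $[Q]=\alpha_{t_0}$ for a global section $\alpha$ of $R^2f_*\Z$.

By Proposition~\ref{prpDeform} the class $\alpha_{t_1}$ lies in $\NS(\cX_\tau)=\NS(\cX_{\overline{\eta}})$. Like $[Q]$, it has degree one on the fibers of the elliptic fibration. Lemma~\ref{lemClass} provides $P\in\Lambda_\eta$ and integers $n_i$ with
\[ \alpha_{t_1}=[P_\tau]+\sum n_i[V_{i,\tau}],\quad\mbox{and therefore}\quad [Q]=[P_\beta]+\sum n_i[V_{i,\beta}].\]
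The uniqueness in Lemma~\ref{lemClass} gives $Q=P_\beta$.

\emph{The arithmetic groups.} The isomorphism $\Lambda_\eta\to\Lambda_b$ is equivariant with respect to the homomorphism $G_b\to G$ determined by $\beta$. This homomorphism is onto because $b$ is inert. Taking invariants we obtain
\[ E_\eta(K(\eta)(\cC_\eta))=\Lambda_\eta^G\stackrel{\sim}{\longrightarrow}\Lambda_b^{G_b}=E_b(K(b)(\cC_b)).\qedhere\]
\end{proof}

\begin{remark}
Suppose that all members have the same configuration of singular fibers, and let $b$ be any closed point. Specialization of divisors along a generic formal arc through $b$ preserves intersection numbers, so it is injective on $\NS\otimes\Q$. It maps the span of the vertical classes at $\eta$ into the one at $b$, and hence onto it, as the dimensions agree. By Lemma~\ref{lemClass} a section which specializes to zero is then torsion. So the rank never drops below the generic rank, and Theorem~\ref{thmMain} shows that it exceeds its minimum only on a sparse set. This is the formulation in the abstract of \cite{Klo}.
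\end{remark}

\section{Cowan's conjecture}\label{secCow}

We now turn to the curves $E_{A,B}$. Neither Proposition~\ref{prpDeform} nor Theorem~\ref{thmMain} is used in this section.

\begin{notation}
Regard the pairs $(A,B)$ of polynomials of degrees at most $m,n$ as the points of $\As^{m+n+2}$. Let $S_{m,n}$ be the open subset where $\Delta=4A^3+27B^2$ is not the zero polynomial. Let $k$ be the least integer with $m\leq 4k$ and $n\leq 6k$.
\end{notation}

A set of $K$-points of a variety is \emph{thin} if, outside a proper closed subset, it is covered by the images of the $K$-points under finitely many dominant generically finite morphisms of degree at least two from irreducible varieties. The $K$-points which are not inert in a Galois cover $\cB'\to\cB$ form a thin set, since each of them lifts to a $K$-point of the quotient of $\cB'$ by a proper subgroup.

\begin{theorem}\label{thmThin}
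For all $(A,B)\in S_{m,n}(K)$ outside a thin set, the group $E_{A,B}(K(t))$ is killed by $2$.
\end{theorem}
\begin{proof}
The equation of $E_{A,B}$ defines a surface in the bundle $\Ps(\cO\oplus\cO(-2k)\oplus\cO(-3k))$ over $\Ps^1$. These surfaces form a variety $\cW$, projective over $\As^{m+n+2}$, on which $\Gm$ acts by
\[ u\cdot(x,y,t,A,B)=(u^2x,u^3y,t,u^4A,u^6B).\]
Let $\cX\to\cW$ be a projective resolution of singularities which is an isomorphism over the smooth locus and to which the action lifts \cite[Theorem 3.36 and Proposition 3.9.1]{Kol}. Let $\cB\subset S_{m,n}$ be the set of points $b$ over which $\cX\to\As^{m+n+2}$ is smooth and for which $A^3$ and $B^2$ are linearly independent. It is open, dense and $\Gm$-stable.

For $b\in\cB$ the surface $\cX_b$ is a possibly non-minimal model of $E_b=E_{A,B}$, whose $j$-invariant is not constant. On the minimal model every section has self-intersection $-\chi(\cO)<0$. Blowing up can only lower this number, so $P^2<0$ for every section $P$ of $\cX_b$.

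Let $b\in\cB(K)$ be inert in the cover of Proposition~\ref{prpSpan}. As $u$ moves along a half circle from $1$ to $-1$, the point $u\cdot b$ describes a loop in $\cB(\C)$. The isomorphisms $u:\cX_b\to\cX_{u\cdot b}$ show that the monodromy of this loop is induced by $(x,y)\mapsto(x,-y)$.

Now let $P\in E_b(K(t))$ and let $P'$ be its negative. The class $[P]$ is fixed by $G_b$, so the line $\Q[P]$ is stable under monodromy and contains $[P']$. Both classes have degree one on the fibers, hence they are equal in $H^2(\cX_b(\C),\Q)$. Thus $P\cdot P'=P^2<0$. Distinct irreducible curves have non-negative intersection number, so $P=P'$.
\end{proof}

From now on $K$ is a number field. A thin subset of affine space has density zero when points are ordered by height \cite[Section 13.1]{Ser}, so the pairs of rank zero have density one in $S_{m,n}(K)$. To treat averages, let $R(M)$ be the set of pairs $(A,B)$ in $\As^{m+n+2}(\cO_K)$ such that all conjugates of the coefficients of $A$ and $B$ have absolute value at most $M^2$ and $M^3$ respectively. We need two standard facts.
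\begin{enumerate}
\item[(a)] A thin subset of $\cO_K^N$ is a finite union of sets with the following property: there are $c<1$ and infinitely many primes of $\cO_K$ modulo which the set meets at most a proportion $c$ of the residue classes \cite[Section 13.2]{Ser}.
\item[(b)] By descent, an elliptic curve over $K$ has rank $O_K(1+\log\mathcal{N})$, where $\mathcal{N}$ is the norm of its conductor \cite{OoeTop}.
\end{enumerate}

\begin{corollary}\label{corAverage}
The average of $\rank E_{A,B}(K(t))$ over the pairs in $R(M)$ with $\Delta\neq0$ tends to zero as $M\to\infty$.
\end{corollary}
\begin{proof}
The pairs for which $A^3$ and $B^2$ are linearly dependent lie on a hypersurface, so they make up a proportion $O(M^{-2})$ of $R(M)$. They include the pairs with $\Delta=0$ and those which give trivial surfaces.

For a non-trivial surface the rank is at most the second Betti number, which is $12\chi(\cO)-2\leq12k-2$. By Theorem~\ref{thmThin} the rank is zero outside a thin set. By (a) and the Chinese remainder theorem, the integral points of this set lie in a union of residue classes of arbitrarily small density. Since $R(M)$ becomes equidistributed modulo any fixed non-zero ideal, the non-trivial surfaces contribute $o(1)$ to the average.

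For a trivial surface we have $E_{A,B}(K(t))\cong E_0(K)$, where $E_0$ is the fiber at any $t_0\in K$ with $\Delta(t_0)\neq0$. We can take for $t_0$ an integer between $0$ and $12k$. The norm of $\Delta(t_0)$ is then bounded by a fixed power of $M$, and by (b) the rank is $O(\log M)$. So the trivial surfaces contribute $O(M^{-2}\log M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corIntro}]
It remains to pass to the Mahler measure when $K=\Q$. In bounded degree the Mahler measure and the largest absolute value of a coefficient agree up to bounded factors. Hence, for a suitable constant $c$, the set of pairs in Conjecture~\ref{conCowan} is contained in $R(cM)$ and contains all pairs in $R(M/c)$ with $\Delta\neq0$. Since $\#R(cM)=O(\#R(M/c))$, the conjecture follows from Corollary~\ref{corAverage}.
\end{proof}

\end{document}
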